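\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sleq}{\leqslant_{\ast}}
\newcommand{\bigast}{\mathop{\scalebox{1.5}{$\ast$}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\CP}{\mathrm{CP}(\mathbf{K},\ast)}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}

\begin{document}

\begin{abstract}
Hyttinen, Paolini and Quadrellaro showed that an uncountably categorical canonical amalgamation class with universal models which satisfies the Construction Principle $\CP$ is not axiomatisable in $\LL_{\infty,\omega_1}$ and, under $V=L$, not in $\LL_{\infty,\infty}$. We give a short proof which makes no use of limit models. It needs categoricity in one cardinal only, and no assumption on universal models. We also give short proofs of their applications to free products of cyclic groups, direct sums of a rational group, free Steiner systems and free generalised polygons.
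\end{abstract}

\title{The Construction Principle without Limit Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A recurring task in logic is to decide whether a class of structures that is given by a construction can also be given by axioms. Free algebras are the standard test case. An uncountable free group is determined by its size, and yet freeness cannot be read off from small subgroups: Higman \cite{Hig} found a non-free group of size $\aleph_1$ whose countable subgroups are all free. This leads to a general question: \emph{what prevents an uncountably categorical class from being axiomatisable in infinitary logic?} For varieties, Eklof and Mekler \cite{EM} traced the obstruction to one countable configuration, the Construction Principle (see also \cite{EM2,MSh}).

\begin{fact}[Eklof--Mekler]
If a variety in a countable language satisfies the Construction Principle, then its free algebras are not axiomatisable in $\LL_{\infty,\omega_1}$. If $V=L$, they are not axiomatisable in $\LL_{\infty,\infty}$ either.
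\end{fact}

Hyttinen, Paolini and Quadrellaro \cite{HPQ} extended this to \emph{canonical amalgamation classes}, which carry an abstract free product, using a version $\CP$ of the principle. Their proof first develops limit models without the Smoothness Axiom: existence, uniqueness, limits of limits, and a characterisation of $\LL_{\infty,\kappa^+}$-freeness. It then turns the witness to $\CP$ into a configuration of limit models of size $\kappa$, and runs a transfinite construction that preserves the relation of being a limit model. We show that all this machinery can be left out. The following statement contains \cite[Main Theorem~1, Thm.~4.11, Cor.~4.12]{HPQ}.

\begin{mainone}
Let $(\K,\sleq)$ be a canonical amalgamation class (cf.~\ref{def:cac}, \ref{conv}) with $\mathrm{LS}(\K,\sleq)=\mu$ which satisfies $\CP$ (cf.~\ref{def:cp}). Let $\lambda>\mu$ be regular, and assume that $\K$ is $\lambda$-categorical and that $E(\lambda)$ holds (cf.~\ref{def:E}). Then there is an $\LL_{\infty,\lambda}$-free structure of size $\lambda$ which is not in $\K$. In particular, if $\mu=\aleph_0$ and $\K$ is categorical in all successor cardinals above $\aleph_0$, then:
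\begin{enumerate}[(1)]
\item some $\LL_{\infty,\omega_1}$-free structure of size $\aleph_1$ lies outside $\K$;
\item if $V=L$, then for every infinite $\kappa$ some $\LL_{\infty,\kappa^+}$-free structure of size $\kappa^+$ lies outside $\K$.
\end{enumerate}
Hence such a $\K$ is not axiomatisable in $\LL_{\infty,\omega_1}$ and, if $V=L$, not in $\LL_{\infty,\infty}$.
\end{mainone}

The simplification comes from two observations. First, the witness $(A,B)$ to $\CP$ can be used at its own size. If every step of an $\omega$-chain contains a new factor $A$, then the union has the form $A\ast E$, and we can extend it to $B\ast E$. So the recursion has to preserve only the relation $\sleq$. Secondly, a back-and-forth system need not map the terms of one filtration \emph{onto} those of another. If we allow arbitrary strong submodels of these terms, then extending a map just means embedding a complementary factor, and no uniqueness theorem is needed. The whole proof is in Section~\ref{sec:main}.

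In Section~\ref{sec:app} we derive the second main result of \cite{HPQ}. One exchange argument serves for all four classes, and the geometric cases need neither incidence tables nor the model theory of open structures.

\begin{maintwo}
Conclusions (1) and (2) above, and the resulting non-axiomatisability statements, hold for each of the following classes:
\begin{enumerate}[(a)]
\item the free products of cyclic groups of a fixed order $n$, where $2\leq n\leq\infty$;
\item the direct sums of copies of a fixed torsion-free abelian group $G\not\cong\mathbb{Q}$ of rank~$1$;
\item the free $(k,n)$-Steiner systems, where $2\leq k<n<\omega$;
\item the free generalised $n$-gons, where $3\leq n<\omega$.
\end{enumerate}
\end{maintwo}

Several ingredients are classical. Placing an obstruction along a non-reflecting stationary set, and detecting it with a club, is the method of Eklof \cite{Ek} and Eklof--Mekler \cite{EM}; it is also the outline followed in \cite{HPQ}. Axiomatic forms of it occur in \cite{Sh} and, for failures of smoothness, in \cite{BSh} and \cite[\S 9]{JSh}. The closure argument in Lemma~\ref{lem:cat}(2) is of the kind used by Kaplansky \cite{Kap}, and our back-and-forth is modelled on the usual one for homogeneous-universal models. In the applications, the generators for (b), and for (a) with $n=2$, are those of \cite{HPQ}, as is the idea of contradicting wellfoundedness in (c) and (d). Looking at the last element of a finite configuration goes back to Hall \cite{Hall} and Siebenmann \cite{Sie}. No result of \cite{HPQ} is used in our proofs. We do not reprove its intermediate Theorem~3.17, which concerns classes without products.

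\section{Preliminaries}

\subsection{Preliminaries on infinitary logic}

If $\K$ has exactly one model of size $\lambda$ up to isomorphism, a structure is \emph{$\LL_{\infty,\lambda}$-free} when it satisfies the same $\LL_{\infty,\lambda}$-sentences as that model. Axiomatisable means axiomatisable by a set of sentences. We use Karp's criterion (cf.~\cite[Thm.~9.26]{Va}).

\begin{fact}\label{karp}
Suppose that $\mathcal{F}$ is a nonempty set of partial isomorphisms from $M$ to $M'$, and that every $f\in\mathcal{F}$ can be extended within $\mathcal{F}$ so that its domain, respectively its range, contains any given subset of size $<\lambda$ of $M$, respectively of $M'$. Then $M\equiv_{\infty,\lambda}M'$.
\end{fact}

\subsection{Preliminaries on canonical amalgamation classes}

We write $\leq$ for the substructure relation, and $\K_\mu$ and $\K_{<\lambda}$ for the members of $\K$ of size $\mu$ and of size $<\lambda$. A \emph{weak AEC} is a class $\K$ of structures with a partial order $\sleq$ contained in $\leq$, both invariant under isomorphism, which has a L\"owenheim--Skolem number and satisfies the \emph{chain axiom}: the union of a continuous $\sleq$-chain is in $\K$ and is a $\sleq$-extension of each term. Neither Coherence nor Smoothness is assumed. If $P\sleq Q$ we call $P$ a \emph{strong} submodel of $Q$. The next two definitions are those of \cite[\S 4.1]{HPQ}.

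\begin{definition}\label{def:cac}
A \emph{canonical amalgamation class} is a weak AEC in which every disjoint family $(P_i)_{i\in I}$ of models has a \emph{product} $P[I]=\bigast_{i\in I}P_i\in\K$, subject to these conditions.
\begin{enumerate}[(C1)]
\item \begin{enumerate}[(a)]
\item $P_i\sleq P[I]$ for all $i\in I$.
\item Any isomorphisms $P_i\to Q_i$ $(i\in I)$ have a common extension to an isomorphism $P[I]\to Q[I]$.
\item If $P_i\sleq Q_i$ for all $i\in I$, then $P[I]\sleq Q[I]$.
\item $P[I]=P[J]\ast P[I\setminus J]$ for $J\subseteq I$. We call $P[J]$ a \emph{subproduct}.
\end{enumerate}
\item If $P\sleq Q$, then $Q=P\ast D$ for some $D\in\K$.
\item If $\alpha$ is a limit ordinal, then $P[\alpha]=\bigcup_{\beta<\alpha}P[\beta]$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:cp}
Let $\mu=\mathrm{LS}(\K,\sleq)$. The principle $\CP$ asserts that there are $A_0\sleq A_1\sleq\cdots$ and $B$ in $\K_\mu$ such that, for $A=\bigcup_{n<\omega}A_n$:
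\begin{enumerate}[(a)]
\item $A_n\sleq B$ for all $n<\omega$;
\item no $C\in\K_\mu$ has both $A$ and $B$ as strong submodels.
\end{enumerate}
\end{definition}

Clause (b) spells out the condition written $A\not\sleq^{\mathrm{c}}B$ in \cite{HPQ}.

\begin{remark}\label{conv}
We handle products as in \cite{HPQ}. They do not depend on how the factors are indexed, factors are replaced by disjoint copies when necessary, and a structure isomorphic to a product over its factors is identified with it. Moreover $|P\ast Q|\leq|P|+|Q|+\mu$. This bound is not displayed among the axioms in \cite{HPQ}, but it is treated there as part of the notion (see the proofs of Lemma~4.7 and Proposition~4.8), and we do the same. Disjointness matters below only in that a new factor $A$ brings new elements, so the factors of a group may share the identity.
\end{remark}

\subsection{Preliminaries on infinitary combinatorics}

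Let $\lambda$ be regular and uncountable. A \emph{filtration} of a structure of size $\lambda$ is a continuous chain of $\lambda$ substructures of size $<\lambda$ whose union is the structure. Any two filtrations agree on a club of indices.

\begin{definition}\label{def:E}
A set $S\subseteq\lambda$ of ordinals of cofinality $\omega$ is \emph{non-reflecting} if every limit ordinal $\beta<\lambda$ has a closed unbounded subset disjoint from $S$. We write $E(\lambda)$ if some non-reflecting $S\subseteq\lambda$ is stationary.
\end{definition}

If $\mathrm{cf}(\beta)=\omega$, then a cofinal $\omega$-sequence of successor ordinals is such a subset. So the countable limit ordinals witness $E(\omega_1)$ in ZFC.

\begin{fact}[Jensen \cite{Jen}; cf.~{\cite[Ch.~VI]{EM2}}]\label{jensen}
If $V=L$, then $E(\lambda)$ holds for every regular uncountable $\lambda$ which is not weakly compact, and so for every successor $\lambda$.
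\end{fact}

\section{The Construction Principle $\CP$}\label{sec:main}

\begin{context}
Throughout this section $(\K,\sleq)$ is a canonical amalgamation class, $\mu$, $A_n$, $A$, $B$ are as in \ref{def:cp}, and $\K$ is categorical in the regular cardinal $\lambda>\mu$. For $\alpha\leq\lambda$, let $U_\alpha$ be the product of $1+\alpha$ copies of $A$.
\end{context}

\subsection{Products and categoricity}

We begin with two consequences of (C3). Every element of a product lies in a finite subproduct. Indeed, if the index set is infinite we order it as a cardinal, find the element in a subproduct with fewer factors, and use induction. It follows that $|P[I]|\leq\mu+|I|+\sup_i|P_i|$, and that increasing unions of index sets give unions of subproducts. In particular $(U_\alpha)_{\alpha<\lambda}$ is a filtration of $U_\lambda\in\K_\lambda$. Next, by (C1)(b), (C1)(d) and (C3),
\begin{equation}\label{tele}
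\text{if } P_{n+1}=P_n\ast D_n \text{ for all } n<\omega, \text{ then } \bigcup_{n<\omega}P_n=P_0\ast\bigast_{n<\omega}D_n,
\end{equation}
and the $P_n$ are the initial subproducts.

\begin{lemma}\label{lem:cat}
\begin{enumerate}[(1)]
\item Every $D\in\K_{<\lambda}$ is isomorphic to a strong submodel of $U_\gamma$ for all sufficiently large $\gamma<\lambda$.
\item No $C\in\K_{<\lambda}$ has both $A$ and $B$ as strong submodels.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By categoricity $D\ast U_\lambda\cong U_\lambda$. Comparing the filtrations $(D\ast U_\alpha)_{\alpha<\lambda}$ and $(U_\alpha)_{\alpha<\lambda}$, we find $\alpha$ with $D\ast U_\alpha\cong U_\alpha$. Every $\gamma\geq\alpha$ works.

(2) For $\lambda=\mu^+$ this is \ref{def:cp}(b). In general, suppose $C=A\ast D=B\ast E$. Then
\[C\ast U_\lambda=A\ast(D\ast U_\lambda)=B\ast(E\ast U_\lambda),\]
and by categoricity each bracket is a product of $\lambda$ copies of $A$. So $C\ast U_\lambda$ has two decompositions into factors of size $\mu$, the first with $A$ as a factor and the second with $B$. In either of them, a subset of size $\mu$ lies in a subproduct of size $\mu$. Start from the factors $A$ and $B$ and alternate $\omega$ times between the decompositions, each time enlarging the current subproduct of one so that it covers the current subproduct of the other. The union has size $\mu$ and is a subproduct in both. Thus it has $A$ and $B$ as strong submodels, against \ref{def:cp}(b).
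\end{proof}

The next lemma is the step at which the witness is attached to a chain.

\begin{lemma}\label{lem:attach}
Let $(P_n)_{n<\omega}$ be a chain in $\K_{<\lambda}$ such that $P_n\ast A\sleq P_{n+1}$ for each $n$ (with a new copy of $A$ each time), and let $P$ be its union. Then there is $Q\in\K_{<\lambda}$ with $P_n\sleq Q$ for all $n$, such that no $C\in\K_{<\lambda}$ has both $P$ and $Q$ as strong submodels.
\end{lemma}

\begin{proof}
By (C2) and \eqref{tele}, write $A=\bigast_{n<\omega}C_n$ with $A_n=C_0\ast\dots\ast C_n$. As $C_n\sleq A$, (C1)(c) and (C2) let us write $P_{n+1}=P_n\ast C_n\ast D_n$, for a copy of $C_n$. Applying \eqref{tele} and regrouping the factors, we obtain
\[P=A\ast E,\qquad\text{where } E=P_0\ast\bigast_{n<\omega}D_n .\]
Put $Q=B\ast E$. Each $P_n$ is a subproduct of $A_n\ast E$, and $A_n\ast E\sleq Q$ by (C1)(c). So $P_n\sleq Q$. Since $A\sleq P$ and $B\sleq Q$, the last claim follows from Lemma~\ref{lem:cat}(2).
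\end{proof}

\subsection{The structures $M^S$}

\begin{lemma}\label{lem:chain}
For every non-reflecting $S\subseteq\lambda$ there is a continuous $\leq$-chain $(M^S_\alpha)_{\alpha<\lambda}$ in $\K_{<\lambda}$, with $M^S_0=A$, such that:
\begin{enumerate}[(a)]
\item $M^S_\alpha\sleq M^S_\beta$ whenever $\alpha\leq\beta$ and $\alpha\notin S$;
\item $M^S_{\alpha+1}=M^S_\alpha\ast U_\alpha$ for $\alpha\notin S$;
\item for $\delta\in S$, no $C\in\K_{<\lambda}$ has both $M^S_\delta$ and $M^S_{\delta+1}$ as strong submodels.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the superscript and define $M_\beta$ by recursion on $\beta>0$.

\smallskip\noindent\underline{Case 1}. $\beta=\alpha+1$ with $\alpha\notin S$.
\newline Define $M_\beta$ by (b). Then (a) holds by transitivity.

\smallskip\noindent\underline{Case 2}. $\beta$ is a limit ordinal.
\newline Let $M_\beta$ be the union of the earlier terms, which has size $<\lambda$. Take $Z\subseteq\beta$ closed, unbounded and disjoint from $S$. Then $(M_\gamma)_{\gamma\in Z}$ is a continuous $\sleq$-chain, so $M_\beta\in\K$ and $M_\gamma\sleq M_\beta$ for $\gamma\in Z$. Transitivity gives (a).

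\smallskip\noindent\underline{Case 3}. $\beta=\delta+1$ with $\delta\in S$.
\newline Choose successor ordinals $\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$. By (a) and (b),
\[M_{\alpha_n}\ast A\sleq M_{\alpha_n+1}\sleq M_{\alpha_{n+1}}.\]
Let $M_\beta$ be the model $Q$ given by Lemma~\ref{lem:attach} for $P_n=M_{\alpha_n}$. Then (c) holds, and (a) follows by transitivity because every $\alpha<\delta$ lies below some $\alpha_n$.
\end{proof}

Let $M^S=\bigcup_{\alpha<\lambda}M^S_\alpha$. By (b), this structure has size $\lambda$.

\begin{theorem}\label{thm:ST}
Let $S,T\subseteq\lambda$ be non-reflecting. Then $M^S\equiv_{\infty,\lambda}M^T$. If $S\setminus T$ is stationary, then $M^S\not\cong M^T$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ consist of the isomorphisms $f\colon P\to P'$ such that $P\sleq M^S_\alpha$ for some $\alpha\notin S$ and $P'\sleq M^T_{\alpha'}$ for some $\alpha'\notin T$. It contains $\mathrm{id}_A$. Let $f\in\mathcal{F}$, and let $X\subseteq M^S$ have size $<\lambda$. For a large enough successor $\beta$ we have $X\subseteq M^S_\beta$ and $P\sleq M^S_\beta$, say $M^S_\beta=P\ast D$. For a large enough successor $\gamma$ we have $P'\sleq M^T_\gamma$ and, by Lemma~\ref{lem:cat}(1), $D\cong D'\sleq U_\gamma$ for some $D'$. By (C1)(b) and (C1)(c), $f$ extends to an isomorphism
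\[M^S_\beta=P\ast D\;\longrightarrow\;P'\ast D'\sleq M^T_\gamma\ast U_\gamma=M^T_{\gamma+1}.\]
This map is in $\mathcal{F}$ and its domain contains $X$. The other direction is symmetric, so Fact~\ref{karp} applies.

Now suppose that $S\setminus T$ is stationary and $h\colon M^S\to M^T$ is an isomorphism. The $\alpha$ with $h(M^S_\alpha)=M^T_\alpha$ contain a club. Pick $\delta<\beta$ in this club with $\delta\in S\setminus T$. Then $M^T_\delta\sleq M^T_\beta$, and hence $M^S_\delta\sleq M^S_\beta$. As also $M^S_{\delta+1}\sleq M^S_\beta$, this contradicts Lemma~\ref{lem:chain}(c).
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Let $S$ witness $E(\lambda)$. The structure $M^\emptyset$ is the union of a continuous $\sleq$-chain, so it is the unique member of $\K_\lambda$ up to isomorphism. By Theorem~\ref{thm:ST}, $M^S$ is $\LL_{\infty,\lambda}$-free and not in $\K$. In particular $\K$ is not axiomatisable in $\LL_{\infty,\lambda}$. For (1) take $\lambda=\omega_1$. For (2) take $\lambda=\kappa^+$ and use Fact~\ref{jensen}. Finally, every set of $\LL_{\infty,\infty}$-sentences is contained in some $\LL_{\infty,\kappa^+}$.
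\end{proof}

\section{Applications of $\CP$}\label{sec:app}

\begin{context}\label{ctx:app}
In each application, $\K$ consists of all products of copies of one countable structure $G$, and $P\sleq Q$ means that $Q=P\ast D$ for some $D\in\K$. The product is the free product, the direct sum, or the operation of Section~\ref{sec:compl}. Call a decomposition into copies of $G$ a \emph{basis}. In all cases, arbitrary bases of the factors together form a basis of the product; the parts of a partition of a basis generate the factors of a decomposition; and isomorphisms between bases extend. So bases can be chosen to increase along continuous $\sleq$-chains, and the axioms of a canonical amalgamation class with $\mu=\aleph_0$ reduce to the evident properties of subsets of a basis. An uncountable model has the same size as its bases, so $\K$ is uncountably categorical. It remains to prove $\CP$.
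\end{context}

Let $N$ be a product of $\omega$ copies of $G$, whose basis will supply \emph{parameters}. Let $B=N\ast\bigast_{i<\omega}G_i$, where $G_i\cong G$. In each case we shall find copies $G'_i$ of $G$ with
\begin{equation}\label{exch}
N\ast G_i\ast G_{i+1}=N\ast G'_i\ast G_{i+1}\qquad(i<\omega).
\end{equation}
Put $A_m=N\ast G'_0\ast\dots\ast G'_{m-1}$. Making the exchanges \eqref{exch} for $i=0,\dots,m-1$ in turn gives $B=A_m\ast\bigast_{i\geq m}G_i$. Thus \ref{def:cp}(a) holds, with $A=N\ast\bigast_{i<\omega}G'_i$. For \ref{def:cp}(b) it suffices to refute the following statement:
\begin{equation}\label{bad}
\text{some } C\in\K \text{ with } B\leq C \text{ has a basis including the parameters and all } G'_i.
\end{equation}

\subsection{Free products of cyclic groups of fixed order}

\begin{lemma}\label{lem:a}
$\CP$ holds for free products of a nontrivial cyclic group $G$.
\end{lemma}

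\begin{proof}
Let $G_i=\langle x_i\rangle$, $y_i=x_{i+1}x_ix_{i+1}^{-1}$ and $G'_i=\langle y_i\rangle$. Conjugating $G_i\ast G_{i+1}$ by $x_{i+1}$ gives \eqref{exch}. Assume \eqref{bad}, and let $|z|$ be the number of syllables in the normal form of $z\in C$ for that basis. Being conjugate to $y_{i+1}$, the element $x_{i+1}$ is not in $G'_i$. So $x_{i+1}=y_i^ew$, where $w\neq1$ does not begin with a syllable from $G'_i$. Then $x_i=w^{-1}y_iw$ is in normal form, and $|x_i|=2|w|+1>|x_{i+1}|$. This cannot hold for all $i$.
\end{proof}

\subsection{Direct sums of torsion-free abelian groups of rank $1$}

\begin{lemma}\label{lem:b}
$\CP$ holds for direct sums of a group $G$ with $0\neq G\lneq\mathbb{Q}$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $pG\neq G$, and rescale so that $1\in G\setminus pG$. Let $G_i=Gx_i$, $y_i=x_i-px_{i+1}$ and $G'_i=Gy_i$. Then \eqref{exch} holds, and
\[x_0=y_0+py_1+\dots+p^my_m+p^{m+1}x_{m+1}.\]
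Under \eqref{bad}, the $y_m$-coordinate of $x_0$ in $C$ lies in $p^m(1+pG)$, so it is nonzero for every $m$. This is impossible in a direct sum.
\end{proof}

\subsection{Free completions}\label{sec:compl}

We treat the two geometric classes together. In the Steiner case, a \emph{partial geometry} is a system of points and blocks in which any $k$ points lie on at most one block and every block has at most $n$ points. It is \emph{complete} if both bounds are always attained. In the polygon case, a partial geometry is a bipartite graph of points and lines with no cycle of length $<2n$. It is complete if any two vertices whose sorts allow a path of length $n-1$ are at distance at most $n-1$.

\begin{definition}
A \emph{cell} over a partial geometry $R$ is, in the Steiner case, a new block incident with exactly $k$ points of $R$, or a new point incident with exactly one block of $R$. In the polygon case it is the interior of an \emph{arc}, that is, of a path of length $n-1$ with ends in $R$ and $n-2$ new vertices which have no other neighbours. The elements of $R$ incident with a cell form its \emph{base}. A partial geometry is \emph{constructed over $R$} if it arises from $R$ by adding a wellordered sequence of cells. If it is also complete, it is a \emph{completion} of $R$.
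\end{definition}

The usual free completion (\cite{Hall,Tits}; for the present generality see \cite{PQ}) is a completion in this sense, as one sees by wellordering the cells added in each round.

\begin{remark}\label{last}
Let $Q$ be constructed over $R$, let $\Gamma\not\subseteq R$ be a finite subgraph of its incidence graph, and let $c$ be the last cell meeting $\Gamma$. All of $\Gamma$ is present once $c$ is added. So in the Steiner case, $c$ is a block of degree $\leq k$ in $\Gamma$ or a point of degree $\leq1$ in $\Gamma$. In the polygon case, if all vertices of $\Gamma\setminus R$ have degree $\geq2$ in $\Gamma$, then $\Gamma$ contains the whole arc of $c$, and the vertices of $c$ have degree exactly $2$ in $\Gamma$.
\end{remark}

\begin{lemma}\label{lem:unique}
Let $Q$ be a completion of $P$, and let $P'$ be constructed over $P$. Then $P'$ embeds into $Q$ over $P$ so that $Q$ is constructed over the image. If $P'$ is complete, the embedding is onto.
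\end{lemma}

\begin{proof}
Fix a construction of $Q$. Call $R\subseteq Q$ \emph{closed} if it is the union of $P$ and of some cells of this construction, and contains the bases of these cells. The remaining cells, in their given order, then construct $Q$ over $R$. We embed $P'$ cell by cell, keeping the image $R$ closed and taking unions at limits.

Since $P'$ is a partial geometry, the base of its next cell is mapped to $k$ points with no common block in $R$, to a block with fewer than $n$ points in $R$, or to two vertices at distance $>n-1$ in $R$. Completeness of $Q$ provides, respectively, a block through these points, a further point on this block, or a path of length $\leq n-1$ between these vertices, not contained in $R$. In the first two cases, the new element is a cell of $Q$ with exactly the required base. In the third, the path contains a whole arc of the construction by Remark~\ref{last}, so it is that arc. In each case we map the next cell of $P'$ onto the cell just found. The last claim holds because no cell can be added to a complete geometry within a partial geometry.
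\end{proof}

Let a \emph{seed} be a single point in the Steiner case, and a one-way infinite path beginning with a point in the polygon case. Let $\K$ be the class of completions of disjoint unions of seeds, and $G$ the completion of one seed. Define the product of a family as the completion of its disjoint union, and identify a basis with its set of seeds.

This fits Context~\ref{ctx:app}. Concatenating constructions shows that bases of the factors form a basis of the product. By Lemma~\ref{lem:unique}, isomorphisms of bases or of factors extend to the completions. Given a partition of a basis of $Q$, apply the lemma to the disjoint union of completions of the parts: it exhibits $Q$ as their product. Each factor is the substructure generated by its part, under taking blocks through $k$ points and points on blocks, or under taking paths of length $\leq n-1$.

In the Steiner case $\K$ is the class in Main Theorem~2(c). In the polygon case it has the same uncountable members as the class defined in \cite[\S 5.5]{HPQ}, and only these matter for Main Theorem~2(d).

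Let $x_i$ be the first point of the seed of $G_i$. We shall obtain the seed of $G'_i$ by replacing $x_i$ with a point $y_i$. Under \eqref{bad}, fix a construction of $C$ over the given basis $Y$, and let $\rho(z)$ be the stage at which $z\in C$ appears. To refute \eqref{bad} we shall prove that
\begin{equation}\label{desc}
\rho(x_{i+1})<\rho(x_i)\quad\text{for all } i<\omega.
\end{equation}
In the next two proofs we fix $i$ and write $x,x',y$ for $x_i,x_{i+1},y_i$.

\subsection{Free $(k,n)$-Steiner systems}

\begin{lemma}\label{lem:c}
$\CP$ holds for free $(k,n)$-Steiner systems.
\end{lemma}

\begin{proof}
Take a set $T$ of $k-2$ parameters and two further parameters $a_1,a_2$. To the basis of $N\ast G_i\ast G_{i+1}$ add the following four blocks in order, each followed by the new point listed last:
\[T\cup\{a_1,x',s_1\},\quad T\cup\{a_2,x',s_2\},\quad T\cup\{s_1,s_2,w\},\quad T\cup\{w,x,y\}.\]
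Any two of them share at most $k-1$ points, so the result is a partial geometry. By Lemma~\ref{lem:unique} we may assume that $N\ast G_i\ast G_{i+1}$ is constructed over it. The configuration is symmetric in $x$ and $y$, so replacing $x$ by $y$ gives another basis. This proves \eqref{exch}.

Assume \eqref{bad}, and let $\Gamma$ consist of the four blocks and their listed points. Each block has degree $k+1$ in $\Gamma$, each of $x',s_1,s_2,w$ has degree $2$, and the parameters and $y$ are in $Y$. Also $\Gamma\not\subseteq Y$, as $Y$ has no blocks. By Remark~\ref{last}, the last cell meeting $\Gamma$ must be $x$. This gives \eqref{desc}.
\end{proof}

\subsection{Free generalised $n$-gons}

\begin{lemma}\label{lem:d}
$\CP$ holds for the completions of unions of seeds in the polygon case, for every $n\geq3$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be the lines following $x$ and $x'$ in their seeds. We add arcs to the basis of $N\ast G_i\ast G_{i+1}$ in two steps. The vertices $a_1,\dots,a_{n+1},v_1,v_3$ below are taken from distinct parameter seeds, and have whichever sort the arcs require.

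\smallskip\noindent\underline{Step 1}. Let $s_0=x'$. For $j=1,\dots,n+1$, join $s_{j-1}$ to $a_j$ by an arc, and let $s_j$ be the neighbour of $s_{j-1}$ on it. The graph is still a forest, and $d(s_0,s_{n+1})=n+1$. Join $s_{n+1}$ to $s_0$ by an arc, and let $w$ be the neighbour of $s_0$ on it. Note that $w$ is a line.

\smallskip\noindent\underline{Step 2}. Let $u_0=x$, $v_0=v_4=\ell$ and $v_2=w$. For $j=1,\dots,4$, join $u_{j-1}$ to $v_j$ by an arc, and let $u_j$ be the neighbour of $v_j$ on it. Put $y=u_4$. The sorts fit, since $v_{j-1}$ and $v_j$ become joined by a path of length $n$ and $v_0,v_2,v_4$ are lines. The first three arcs join distinct components. The last joins vertices at distance $3(n-2)+1\geq n+1$.

\smallskip
Thus we have a partial geometry, and by Lemma~\ref{lem:unique} we may assume that $N\ast G_i\ast G_{i+1}$ is constructed over it. Step~2 produces a cycle through $\ell,u_0,\dots,u_4$, in which $u_{j-1}$ and $u_j$ are $n-2$ edges apart, together with the edges $u_jv_j$ for $j=1,2,3$. The same graph arises if we start from $y$ and add arcs to $v_3,v_2,v_1,v_0$ in this order. So replacing $x$ by $y$ as the first vertex of its seed gives another basis. This proves \eqref{exch}.

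Assume \eqref{bad}, and let $\Gamma$ consist of all the added arcs and the edges $x\ell$ and $x'\ell'$. It contains a cycle, so $\Gamma\not\subseteq Y$. The vertices $a_j,v_1,v_3,\ell,\ell',y$ are in $Y$, and all other vertices have degree $\geq2$ in $\Gamma$. Call a vertex of $\Gamma$ \emph{marked} if it is in $Y$ or has degree $3$ in $\Gamma$. By Remark~\ref{last}, the last cell $c$ of $C$ meeting $\Gamma$ consists of $n-2$ consecutive unmarked vertices of $\Gamma$.

The vertices $s_0,\dots,s_{n+1},w,u_1,u_2,u_3$ have degree $3$. Hence every end of an added arc is marked, except possibly $x$, and each added arc has a marked vertex among its $n-2$ interior ones. If $x\notin c$, then $c$ would lie in the interior of a single added arc and avoid its marked vertex, which is impossible. So $x\in c$, while the marked vertex $x'$ appears earlier. This gives \eqref{desc}.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
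By Context~\ref{ctx:app} and Lemmas~\ref{lem:a}, \ref{lem:b}, \ref{lem:c} and \ref{lem:d}, Main Theorem~1 applies in each case.
\end{proof}

\end{document}
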